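\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\xx}{\mathfrak{x}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\projdim}{proj\,dim}

\begin{document}

\title{The ideal of a meet-semilattice as a free module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{13D02, 06A12}
\maketitle

\begin{abstract}
The monomial ideal of a finite meet-semilattice is shown to be free over the polynomial ring in half of the variables. From this, short proofs are derived for the Herzog--Hibi--Zheng characterization of meet-distributivity and for their theorem on the free resolution of this ideal.
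\end{abstract}

\section*{Introduction}

A classical theorem of Birkhoff \cite[Theorem 3.4.1]{St} represents each element of a finite distributive lattice by the set of join-irreducible elements below it. Herzog and Hibi \cite{HH} encoded these sets as squarefree monomials and found that the ideal they generate has a linear resolution. Herzog, Hibi and Zheng \cite{HHZ} then determined for which meet-semilattices this remains true.

To describe their result, take a finite meet-semilattice $\LL$ with set of join-irreducible elements $P$, and put $\ell(q)=\{p\in P: p\le q\}$ for $q\in\LL$. Over a field $K$, let $S=K[x_p,y_p: p\in P]$ be the standard graded polynomial ring, and let $H_\LL\subset S$ be the ideal generated by the monomials
\[
u_q=\prod_{p\in\ell(q)}x_p\prod_{p\in P\setminus\ell(q)}y_p,\qquad q\in\LL .
\]
The main theorem \cite[Theorem 1.3]{HHZ} says that $\LL$ is meet-distributive if and only if $H_\LL$ has linear quotients, or a linear resolution, or merely linear relations.

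The proof in \cite{HHZ} draws on three other results: the characterizations of meet-distributive lattices surveyed in \cite{Ed}, carried over to semilattices; the restriction lemma \cite[Lemma 4.4]{HHZ2}; and the passage from linear quotients to a linear resolution, usually made by mapping cones \cite{HT}. A separate mapping cone argument produces a free resolution of $H_\LL$ for arbitrary $\LL$ \cite[Theorem 2.1]{HHZ}. Later Chen, Eur, Yang and Zhang \cite{CEYZ} used a cellular resolution to express the Betti numbers of such ideals by the homology of open intervals. In particular, they showed that the minimal relations correspond to the covering pairs.

The aim of this note is to give a proof which needs none of these results. It rests on the observation that \emph{$H_\LL$ is a free module over $K[x_p:p\in P]$}. We may therefore set the $x_p$ equal to zero without changing the Betti numbers, and the module which remains is a direct sum of cyclic modules (Proposition \ref{split}). This answers two questions at once.

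\begin{itemize}
\item Why do linear relations force a linear resolution? The relations of the cyclic summands are monomials. If they are linear, then they are variables, and each summand is resolved by a Koszul complex. A direct induction (Lemma \ref{covers}) shows that this happens exactly when $\LL$ is meet-distributive. The resulting proof of the main theorem (Theorem \ref{main}) uses only the Koszul complex and the notion of a minimal free resolution.
\medskip
\item Where does the resolution in \cite[Theorem 2.1]{HHZ} come from? Its basis is that of the direct sum of the Taylor complexes of the summands. Its existence and the criterion for its minimality follow with no comparison maps to construct or examine (Theorem \ref{free}).
\end{itemize}

Several ingredients have earlier sources. The ideals $J_q$ below occur as colon ideals in \cite{HHZ}, and our two implications concerning linear quotients adapt arguments given there. The generators dividing a given monomial are closed under meets; this is used in \cite[Lemma 4.1]{HHZ} and supplies the cone point in \cite{CEYZ}. The least such generator is the value of the decomposition function of \cite{HT}, and a related partition of monomials for co-letterplace ideals appears in \cite{DFN}. The statement of Lemma \ref{covers} is classical for lattices, see \cite{Ed}. What we add is the freeness and its use in proving both theorems; we know of no earlier proof along these lines.

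\section{Linearity of $H_\LL$ and meet-distributivity}

We keep the notation of the introduction and set $n=|P|$. Thus $P$ consists of the elements $p\ne\hat0$ which are not joins of smaller elements. By induction, every $q\in\LL$ is the join of $\ell(q)$. Hence
\[
s\le t\iff \ell(s)\subseteq\ell(t),\qquad\text{and}\qquad \ell(s\wedge t)=\ell(s)\cap\ell(t),
\]
the second formula being the definition of a meet.

Write $N(q)$ for the set of lower neighbors of $q$, that is, of elements covered by $q$. The meet of the empty subset of $N(q)$ is understood to be $q$. One calls $\LL$ \emph{meet-distributive} if an interval $[r,q]$ is Boolean whenever $r$ is the meet of $N(q)\cap[r,q]$.

\begin{Lemma}\label{covers}
The semilattice $\LL$ is meet-distributive if and only if $|\ell(q)\setminus\ell(t)|=1$ for all $q\in\LL$ and $t\in N(q)$.
\end{Lemma}

\begin{proof}
Suppose that $\LL$ is meet-distributive. We use induction on $q$. Let $t\in N(q)$ and $T=N(q)\setminus\{t\}$. If $T=\emptyset$, then every element smaller than $q$ lies below $t$, and the nonempty set $\ell(q)\setminus\ell(t)$ can only be $\{q\}$. If $T\ne\emptyset$, then $q$ is the join of two of its lower neighbors. So $q\notin P$, and
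\[
\ell(q)\setminus\ell(t)=\bigcup_{s\in T}\bigl(\ell(s)\setminus\ell(t)\bigr).
\]
The interval $[\bigwedge N(q),q]$ is Boolean with coatoms $N(q)$. Therefore each $s\in T$ covers $s\wedge t$, and $\bigwedge T\not\le t$. By the first fact and induction, each set $\ell(s)\setminus\ell(t)=\ell(s)\setminus\ell(s\wedge t)$ is a singleton. By the second, these singletons have a common element. Hence their union is a singleton.

Conversely, suppose that $\ell(t)=\ell(q)\setminus\{p_t\}$ for each $t\in N(q)$, and let $r=\bigwedge T$ with $T\subseteq N(q)$. As $U$ runs through the subsets of $T$, the sets $\ell(\bigwedge U)=\ell(q)\setminus\{p_t:t\in U\}$ run through all sets between $\ell(r)$ and $\ell(q)$. Thus $\ell$ maps $[r,q]$ isomorphically onto a Boolean lattice.
\end{proof}

We turn to the ideal. Put $A=K[x_p:p\in P]$ and $R=K[y_p:p\in P]$, and identify $R$ with $S/\xx$, where $\xx=(x_p:p\in P)S$. For $t\le q$, let $x_{q,t}$ be the product of the $x_p$ with $p\in\ell(q)\setminus\ell(t)$, and define $y_{q,t}$ likewise. Then
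\begin{equation}\label{exchange}
y_{q,t}\,u_q=x_{q,t}\,u_t=\lcm(u_q,u_t).
\end{equation}
Set
\[
J_q=(y_{q,t}:t<q)\subset R .
\]
The minimal generators of $J_q$ are the $y_{q,t}$ with $t\in N(q)$, because $y_{q,s}$ divides $y_{q,t}$ exactly when $t\le s$.

If $u_r$ and $u_s$ divide a monomial $m$, then so does $u_{r\wedge s}$: its $x$-part is the greatest common divisor of their $x$-parts, and its $y$-part is the least common multiple of their $y$-parts. So for each monomial $m\in H_\LL$ there is a least element $g(m)\in\LL$ such that $u_{g(m)}$ divides $m$. Let $w\in S$ be a monomial and $t<q$. By \eqref{exchange}, $u_t$ divides $wu_q$ if and only if $y_{q,t}$ divides $w$. Hence
\begin{equation}\label{least}
g(wu_q)=q\iff w\notin J_qS .
\end{equation}

In the next statement, $(-u)$ denotes the shift by the multidegree of the monomial $u$.

\begin{Proposition}\label{split}
For every finite meet-semilattice $\LL$, the ideal $H_\LL$ is a free $A$-module, and
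\[
H_\LL/\xx H_\LL\cong\bigoplus_{q\in\LL}(R/J_q)(-u_q)
\]
as multigraded $R$-modules. If $\FF$ is the minimal free $S$-resolution of $H_\LL$, then $\FF/\xx\FF$ is the minimal free $R$-resolution of this direct sum. In particular,
\begin{equation}\label{betti}
\beta^S_{i,\,n+j}(H_\LL)=\sum_{q\in\LL}\beta^R_{i,j}(R/J_q)\qquad\text{for all } i,j.
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{least}, each monomial of $H_\LL$ can be written in exactly one way as $avu_q$, with $q\in\LL$ and monomials $a\in A$ and $v\in R\setminus J_q$. So the products $vu_q$ form an $A$-basis of $H_\LL$, and their classes form a $K$-basis of $H_\LL/\xx H_\LL$. By \eqref{exchange} we have $J_qu_q\subseteq\xx H_\LL$. Thus sending $1\in R/J_q$ to the class of $u_q$ defines an $R$-linear map from the direct sum to $H_\LL/\xx H_\LL$. It takes a $K$-basis to a $K$-basis, so it is an isomorphism.

The exact complex $\FF\to H_\LL\to0$ consists of free $A$-modules. It therefore splits over $A$ and stays exact modulo $\xx$. The entries of its differentials stay in the graded maximal ideal, so $\FF/\xx\FF$ is minimal. Formula \eqref{betti} follows, since $\deg u_q=n$.
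\end{proof}

The $u_q$ are distinct and of degree $n$, so they generate $H_\LL$ minimally. Recall that $H_\LL$ has a \emph{linear resolution} if $\beta_{i,n+j}(H_\LL)=0$ whenever $j\ne i$, and \emph{linear relations} if this holds for $i=1$. It has \emph{linear quotients} if the $u_q$ can be listed in such a way that, for each $q$, the ideal $(u_r: u_r\text{ precedes }u_q):u_q$ is generated by variables.

\begin{Theorem}[Herzog--Hibi--Zheng]\label{main}
For a finite meet-semilattice $\LL$ and any field $K$, each of the following properties implies the other three:
\begin{enumerate}
\item[(i)] $\LL$ is meet-distributive;
\item[(ii)] $H_\LL$ has linear quotients;
\item[(iii)] $H_\LL$ has a linear resolution;
\item[(iv)] $H_\LL$ has linear relations.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemma \ref{covers}, condition (i) means that every $J_q$ is generated by variables.

(i)$\Rightarrow$(iii): Each $R/J_q$ is resolved by a Koszul complex on variables, which is linear. Now apply \eqref{betti}.

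(iii)$\Rightarrow$(iv) holds by definition.

(iv)$\Rightarrow$(i): By \eqref{betti} with $i=1$, all minimal generators of all $J_q$ have degree $1$.

(i)$\Rightarrow$(ii): List the generators along a linear extension of $\LL$. The colon ideal belonging to $u_q$ contains $J_qS$ by \eqref{exchange}. It contains no monomial $w\notin J_qS$, since by \eqref{least} every $u_r$ dividing $wu_q$ then has $r\ge q$. So it equals $J_qS$.

(ii)$\Rightarrow$(i): Let $t\in N(q)$ and $m=\lcm(u_t,u_q)$. If $u_r$ divides $m$, then $t\le r\le q$, so $r=t$ or $r=q$. Of these two generators, let $u$ be the earlier and $u'$ the later one in an order with linear quotients. The colon ideal belonging to $u'$ contains $m/u'$, hence also a variable $z$ dividing $m/u'$. Then $zu'$ divides $m$ and is a multiple of a generator preceding $u'$, which must be $u$. Thus $m=zu'$, and $\deg y_{q,t}=\deg m-n=1$.
\end{proof}

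\section{Free resolutions of $H_\LL$ and their minimality}

The same decomposition yields the other principal result of \cite{HHZ}, Theorem 2.1 of that paper.

\begin{Theorem}[Herzog--Hibi--Zheng]\label{free}
Let $\LL$ be any finite meet-semilattice.
\begin{enumerate}
\item[(a)] The ideal $H_\LL$ has a multigraded free $S$-resolution with one basis element $b(q;T)$ for each $q\in\LL$ and $T\subseteq N(q)$. This element has homological degree $|T|$, and its multidegree is that of $\lcm(u_t: t\in T\cup\{q\})$.
\item[(b)] Any resolution with such a basis is minimal if and only if $\bigwedge T>\bigwedge N(q)$ for all $q\in\LL$ and all $T\subsetneq N(q)$.
\end{enumerate}
\end{Theorem}

Two textbook facts enter the proof. First, a finite multigraded free resolution over a polynomial ring is the direct sum of the minimal one and a trivial complex, that is, a sum of shifted copies of the identity map of the ring; see \cite[Theorem 20.2]{Ei}, whose proof applies equally in the multigraded case. Second, for monomials $m_1,\dots,m_k$ in $R$, the module $R/(m_1,\dots,m_k)$ is resolved by the Taylor complex \cite[Exercise 17.11]{Ei}. This complex has a basis $e_T$, $T\subseteq\{1,\dots,k\}$, where $e_T$ has homological degree $|T|$ and multidegree $m_T=\lcm(m_i:i\in T)$, and
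\[
\partial e_T=\sum_{i\in T}\pm\,(m_T/m_{T\setminus\{i\}})\,e_{T\setminus\{i\}}.
\]

\begin{proof}[Proof of Theorem \ref{free}]
(a) For each $q$, take the Taylor complex on the monomials $y_{q,t}$, $t\in N(q)$, and shift it by $u_q$. Let $\GG$ be the direct sum of these complexes. By \eqref{exchange}, its basis has the degrees listed in (a). By Proposition \ref{split}, it resolves $H_\LL/\xx H_\LL$, and $\GG\cong\FF/\xx\FF\oplus\EE$ with $\EE$ trivial. Then $\FF\oplus(\EE\otimes_RS)$ resolves $H_\LL$ and has the same shifts as $\GG$.

(b) A resolution is minimal exactly when its ranks are the Betti numbers. A resolution as in (a) has the ranks of $\GG$, and $H_\LL$ has the Betti numbers of $H_\LL/\xx H_\LL$. So it is minimal if and only if $\GG$ is. Since $\lcm(y_{q,t}:t\in T)=y_{q,\bigwedge T}$, the complex $\GG$ fails to be minimal if and only if
\[
\bigwedge T=\bigwedge\,(T\setminus\{t\})\qquad\text{for some } q\in\LL \text{ and } t\in T\subseteq N(q).
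\]
This equality persists when $T$ is enlarged to $N(q)$. It therefore occurs if and only if, for some $q$, a proper subset of $N(q)$ has the same meet as $N(q)$.
\end{proof}

Whether or not the condition in (b) holds, formula \eqref{betti} gives the following exact values.

\begin{Corollary}
For every finite meet-semilattice $\LL$,
\[
\reg H_\LL=n+\max_{q\in\LL}\reg R/J_q,\qquad
\projdim H_\LL=\max_{q\in\LL}\projdim R/J_q .
\]
\end{Corollary}

As an example, let $\LL$ consist of $\hat0$, $\hat1$ and three pairwise incomparable elements $a,b,c$. Here $J_{\hat0}=0$, $J_p=(y_p)$ for $p=a,b,c$, and $J_{\hat1}=(y_ay_b,y_ay_c,y_by_c)$. The last ideal has two minimal relations, both of degree $3$. By \eqref{betti}, the minimal resolution is
\[
0\longrightarrow S(-6)^2\longrightarrow S(-4)^3\oplus S(-5)^3\longrightarrow S(-3)^5\longrightarrow H_\LL\longrightarrow0 .
\]
It is not linear, because each of the three covers below $\hat1$ adds two join-irreducible elements. It is shorter than the resolution of Theorem \ref{free}, because $a\wedge b=a\wedge b\wedge c$.

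\end{document}
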